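# On the Andersen–Masbaum–Ueno conjecture at prime levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Andersen–Masbaum–Ueno conjecture holds virtually at prime levels. Every mapping class with a pseudo-Anosov piece has a power which lifts, on a suitable finite cover, to a class of infinite order in the quantum $SO(3)$-representations of all large prime levels. For surfaces with boundary this holds for every simple Lie algebra, and no cover is needed if the class has a homological eigenvalue off the unit circle. The proof compares the constant term of the perturbative invariants of Ohtsuki and Le with the Galois symmetry of a matrix of finite order.

## 0. Introduction

In this paper we use the expansion of quantum invariants in powers of $\zeta-1$, where $\zeta$ is a root of unity of prime order, to show that mapping classes have infinite order in quantum representations. The outcome is a virtual form of the Andersen–Masbaum–Ueno (AMU) conjecture, valid for all pseudo-Anosov classes on all surfaces.

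A simple Lie algebra and a level determine projective representations of mapping class groups [T], in which Dehn twists have finite order. The AMU conjecture [AMU, Conjecture 2.4] says that a pseudo-Anosov class has infinite order at all but finitely many levels. It was proved for the sphere with four marked points in [AMU], and for the one-holed torus by Santharoubane [S1]. For other spheres, Egsgaard–Jørgensen [EJ] and Santharoubane [S2] treated classes which expand the homology of a cyclic branched cover.

In higher genus the conjecture is known for certain point-pushing maps (Marché–Santharoubane [MS]), and for monodromies whose mapping tori have exponentially growing Turaev–Viro invariants (Detcherry–Kalfagianni [DK]). The closest earlier result is due to Detcherry [D]. He proved the conjecture at prime levels, for $SO(3)$, in the derived subgroup of the Johnson kernel, and so obtained the first pseudo-Anosov examples on closed surfaces.

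We prove the conjecture at prime levels, for every simple Lie algebra, for all classes on surfaces with boundary whose action on homology has spectral radius greater than 1. We obtain a similar result for closed surfaces under one more homological assumption. By theorems of Hadari [Had], Liu [Liu] and Agol [Ag], every pseudo-Anosov class satisfies these hypotheses on a finite cover. We do not prove the full conjecture: composite levels, and classes violating the hypotheses, are not treated.

The method comes from Le's construction of perturbative invariants [Le1, Le2], which extends Ohtsuki's [O]. The sum over the alcove is unfolded to a sum over the root lattice modulo $p$, and each term is estimated using degree bounds from the Kontsevich integral. For the open book with monodromy $\varphi$, the constant term is a power of $\det(\varphi_*-1)$, up to sign. If $\varphi$ acts with finite order, the traces of its powers are Galois conjugate. Hence this determinant takes very few values modulo $p$ on the powers of $\varphi$, which is impossible for large $p$.

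In §1 we fix notation and state the theorems. They are proved in §2, using results established in §3, §4 and the Appendix.

## 1. Preliminaries. Main results

### 1.1. Notations

$\mathfrak g$: a simple Lie algebra of rank $\ell$, with $N$ positive roots, Weyl group $W$ and dual Coxeter number $h^\vee$.

$Y$: the root lattice. Short roots have square length $2$, and long roots have square length $2d$.

$\rho$: the half-sum of the positive roots. The *color* $\mu$ is the module of highest weight $\mu-\rho$. Its dimension is $\Delta(\mu)=\prod_{\alpha>0}(\mu|\alpha)/(\rho|\alpha)$.

$p$: the level, a prime with $p\ge5$ and $p>dh^\vee$. It does not divide $|W|$, the discriminant of $Y$, or any $(\rho|\alpha)$. We put $\zeta=e^{2\pi i/p}$.

$\mathcal A$: the set of $\mu\in\rho+Y$ in the interior of the fundamental alcove of $W\ltimes pY$.

$v$: a valuation of $\overline{\mathbb Q}$ with $v(\zeta-1)=1$, so that $v(p)=p-1$. We write $a\equiv b$ if $v(a-b)>0$. The residue field is $\overline{\mathbb F}_p$.

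$[\eta]$: the root of unity of order prime to $p$ which has the same residue as the unit $\eta$.

$\nu$: the number $\ell(p-1)/2-N$.

Surfaces are compact, connected and oriented. Mapping classes fix the boundary pointwise.

### 1.2. Quantum invariants of links

Let $J_L(\mu_1,\dots,\mu_m)$ be the quantum invariant of a framed link $L$. Let $U$ be the unknot and $H$ the Hopf link, both with framing 0. Put $Q_L=J_L\prod_jJ_U(\mu_j)$. We extend $Q_L$ to all $\mu_j\in\rho+Y$ by $W$-invariance, and by zero on the walls.

**Proposition 1.1** (Le [Le1, Le2, Le3]).

a) *$Q_L\in\mathbb Z[q^{\pm1}]$. Raising the framing of the $j$-th component by 1 multiplies $Q_L$ by $q^{(|\mu_j|^2-|\rho|^2)/2}$.*

b) *At $q=\zeta$, $Q_L$ is invariant under $W\ltimes pY$ in each variable, and vanishes on the walls of this group.*

c) *If the linking matrix is zero, then*
$$Q_L|_{q=1+x}=\prod_j\Delta(\mu_j)^2\sum_{n\ge0}f_n(\mu_1,\dots,\mu_m)\,x^n,$$
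*where $f_0=1$ and $f_n$ is a polynomial of degree at most $3n/2$.*

The proof of c) in [Le1, §3] applies to every $\mathfrak g$. Since the linking matrix is zero, the Kontsevich integral contains no struts, so its degree $n$ part is a combination of diagrams with at most $3n/2$ legs. By Harish-Chandra's theorem, the weight of a diagram with $s$ legs is $\prod_j\Delta(\mu_j)$ times a $W$-invariant polynomial of degree at most $s$.

Unless $q$ is mentioned, invariants are evaluated at $q=\zeta$. For a link $L$ with $m$ components and a further knot $K$ colored by $\lambda\in\mathcal A$, put
$$F_{L,K}(\lambda)=\sum_{\mu\in\mathcal A^m}Q_{L\cup K}(\mu,\lambda)=\frac1{|W|^m}\sum_{\mu\in((\rho+Y)/pY)^m}Q_{L\cup K}(\mu,\lambda).\tag{1.1}$$
The second equality follows from b). Without $K$ we write $F_L$. For the unknot with framing $b$ we write $F_b$. These numbers are unchanged by handle slides among the components of $L$.

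### 1.3. Quantum representations

The colors in $\mathcal A$ are the simple objects of a modular category [Le2, §3]. For $sl_n$ it gives the $PSU(n)$-theory, and for $sl_2$ the $SO(3)$-theory. The facts below are standard properties of its TQFT [T].

A surface $\Sigma$ with colored boundary has a vector space, on which its mapping class group acts projectively. A boundary component with the trivial color $\rho$ may be capped with a disk. We say that $\varphi$ has *finite order at level $p$* if its projective action has finite order for every coloring of $\partial\Sigma$. Otherwise it has *infinite order at level $p$*.

Now let $\Sigma$ have genus $g\ge1$ and one boundary component, and let $V_\kappa(\Sigma)$ be the space with boundary color $\kappa$. We let the Dehn twist about $\gamma$ act by $\zeta^{(|\mu|^2-|\rho|^2)/2}$ on the summand where $\gamma$ has color $\mu$. Then every *word* $w$ in Dehn twists gives a linear operator $\pi_\kappa(w)$, defined over a number field. Its trace is denoted by $\operatorname{tr}_\kappa(w)$. The action of $w$ on $H_1(\Sigma,\mathbb Z)$ is denoted by $A_w$.

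If $\Sigma'\subset\Sigma$ has genus $g-k$ and one boundary component, then
$$V_\kappa(\Sigma)=\bigoplus_{\lambda\in\mathcal A}V_\lambda(\Sigma')^{\oplus n_{\kappa\lambda}},\tag{1.2}$$
compatibly with twists in $\Sigma'$. By the Verlinde formula, the integer matrix $(n_{\kappa\lambda})$ has eigenvalues $(F_1F_{-1}/J_U(\mu)^2)^k$, so it is invertible over $\mathbb Q$. For $k=1$,
$$n_{\rho\lambda}=\sum_{\mu\in\mathcal A}J_H(\mu,\lambda)/J_U(\mu).\tag{1.3}$$

Let $w=t_{\gamma_1}^{\epsilon_1}\cdots t_{\gamma_n}^{\epsilon_n}$, with $\epsilon_i=\pm1$. The open book with monodromy $w$ has the following surgery link $L(w)$. Draw $\Sigma\times[0,1]$ in $S^3$ as a thickened disk with $2g$ bands, and encircle each band by a 0-framed unknot. Then put the $\gamma_i$ on successive levels, with framings $-\epsilon_i$ relative to the surface. The binding $K$ is the boundary of one more level.

The linking matrix of $L(w)$ presents $\operatorname{coker}(A_w-1)$. The complement of $K$ in the open book is the mapping torus, so the gluing axiom gives
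$$\sum_{\kappa\in\mathcal A}J_U(\lambda)J_H(\lambda,\kappa)\operatorname{tr}_\kappa(w)=\frac{F_{L(w),K}(\lambda)}{(F_1F_{-1})^g\prod_iF_{-\epsilon_i}}.\tag{1.4}$$

The matrix $(J_U(\lambda)J_H(\lambda,\kappa))$ is invertible, and hence
$$\operatorname{tr}_\kappa(w)\in\mathbb Q(\zeta).\tag{1.5}$$
Also $\det\pi_\kappa(w)$ is a power of $\zeta$. So if $\pi_\kappa(w)$ is a scalar, this scalar is a root of unity in $\mathbb Q(\zeta)$, that is, $\pm\zeta^j$.

### 1.4. Main results

Let $\varphi_*$ be the action of $\varphi$ on $H_1(\Sigma,\mathbb Z)$.

**Theorem 1.2.** *For each $\mathfrak g$ and $g$ there is a positive integer $C$ with the following property. If $\Sigma$ has genus $g$ and non-empty boundary, and $\varphi$ has finite order at level $p$, then every eigenvalue of $\varphi_*$ modulo $p$ is a $C$-th root of unity.*

*In particular, if $\varphi_*$ has spectral radius greater than 1, then $\varphi$ has infinite order at all but finitely many prime levels.*

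This covers every pseudo-Anosov class with orientable foliations on a surface with boundary. It also covers the monodromy of every fibered knot whose Alexander polynomial has a root off the unit circle.

**Theorem 1.3.** *Let $\Sigma$ be closed of genus $g\ge3$, and let $\varphi_*$ have spectral radius greater than 1. Suppose that either*

a) *$\mathfrak g$ is arbitrary and $1$ is an eigenvalue of $\varphi_*$ of algebraic multiplicity 2, or*

b) *$\mathfrak g=sl_2$ and some eigenvalue of $\varphi_*$ is a root of unity.*

*Then $\varphi$ has infinite order at all but finitely many prime levels.*

**Theorem 1.4** (Virtual AMU conjecture at prime levels). *Let $\chi(\Sigma)<0$. Let $\mathfrak g$ be arbitrary if $\partial\Sigma\ne\emptyset$, and let $\mathfrak g=sl_2$ if $\Sigma$ is closed. A mapping class $\varphi$ has a pseudo-Anosov piece if and only if some power of $\varphi$ has a lift to a finite cover of $\Sigma$ which has infinite order at all but finitely many prime levels.*

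## 2. Proof of the main theorems

### 2.1. Three technical results

In the next two propositions $\Sigma$ has one boundary component. They are proved in §3.4 and §4.

**Proposition 2.1.** *If $p$ does not divide $\det(A_w-1)$, then*
$$\sum_{\kappa\in\mathcal A}J_U(\kappa)\operatorname{tr}_\kappa(w)\equiv\pm\det(A_w-1)^{-N}.$$

**Proposition 2.2.** a) *All eigenvalues $\eta$ of $\pi_\kappa(w)$ have valuation 0. So we may define, counting multiplicities,*
$$\beta_\kappa(w)=\sum_\eta[\eta],\qquad\text{and then}\quad\beta_\kappa(w)\equiv\operatorname{tr}_\kappa(w).$$

b) *If $g\ge3$ and $A_w,A_{w'}$ are conjugate in $Sp(2g,\mathbb F_p)$, then $\beta_\kappa(w)=\pm\beta_\kappa(w')$.*

**Remark.** Proposition 2.1 is the constant term of the perturbative invariant. It is due to H. Murakami [Mu] for $sl_2$, and to Le [Le1, Le2] when $p$ is large compared with the order of the homology. We need it without this restriction. For $sl_2$, Proposition 2.2 is contained in the work of Gilmer and Masbaum [GM1]. Part a) is related to the integral structures of Chen and Le [CL].

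The following lemma is proved in the Appendix. For $t=(t_1,\dots,t_n)$ we write $t^j=(t_1^j,\dots,t_n^j)$.

**Lemma 2.3.** *For each finite set $S\subset\mathbb Z^n$ there is a positive integer $C$, independent of $p$, with the following property. Let $f$ be a Laurent polynomial over $\overline{\mathbb F}_p$ with exponents in $S$, and let $t\in(\overline{\mathbb F}_p^{\,*})^n$. Suppose that $f(t^j)=0$ for all $j$ prime to some positive integer $m$. Then there is $e\in\mathbb Z^n$ such that*
$$f(t_1u^{e_1},\dots,t_nu^{e_n})=0\quad\text{identically in }u,$$
*and $e_i\neq0$ whenever $t_i^C\ne1$.*

### 2.2. Galois symmetry

The next lemma is the classical observation behind the Minkowski–Schur bounds for finite linear groups.

**Lemma 2.4.** *If $\pi_\kappa(w)$ has finite projective order, then it has finite order, and $\beta_\kappa(w)\in\mathbb Q$.*

*Proof.* The first claim holds because the determinant is a root of unity. Write the order as $p^am$ with $p\nmid m$. Choose $n$ divisible by $p^a$ and congruent to $1$ modulo $m$. Then $\beta_\kappa(w)=\operatorname{tr}_\kappa(w^n)$. By (1.5) this number lies in $\mathbb Q(\zeta)\cap\mathbb Q(e^{2\pi i/m})=\mathbb Q$. ∎

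**Lemma 2.5.** *Let $w$ be a word on a surface of genus $n$ with one boundary component, with $p\nmid\det(A_w-1)$. Suppose there are integers $a_\kappa$ and an integer $a$ prime to $p$ such that*
$$a_\kappa\equiv aJ_U(\kappa)\ \text{ for all }\kappa,\qquad\sum_\kappa a_\kappa\beta_\kappa(w)\in\mathbb Q .$$
*Then the eigenvalues of $A_w$ modulo $p$ are $C$-th roots of unity, where $C$ depends only on $n$ and $N$.*

*Proof.* Let $m$ be a common multiple of the orders of all the $[\eta]$ and of the order of $A_w$ modulo $p$. For $j$ prime to $m$, the number $\sum a_\kappa\beta_\kappa(w^j)$ is a Galois conjugate of $\sum a_\kappa\beta_\kappa(w)$, and hence equals it. Moreover $A_w^j-1$ is invertible modulo $p$. Proposition 2.1 now gives
$$\det(A_w^j-1)^{2N}\equiv\det(A_w-1)^{2N}.$$

Let $t_1^{\pm1},\dots,t_n^{\pm1}$ be the eigenvalues of $A_w$ modulo $p$, and put
$$D(X)=\prod_i(2-X_i-X_i^{-1}).\tag{2.1}$$
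Then $\det(A_w^j-1)=D(t^j)$ in $\overline{\mathbb F}_p$. Apply Lemma 2.3 to $D(X)^{2N}-D(t)^{2N}$. It follows that $D(t_1u^{e_1},\dots,t_nu^{e_n})$ is constant in $u$.

The factors with $e_i=0$ are non-zero, since $t_i\neq1$. So this Laurent polynomial has top degree $\sum|e_i|$. Therefore $e=0$, and $t_i^C=1$ for every $i$. ∎

### 2.3. Proof of Theorem 1.2

Give the trivial color to all boundary components but one, and cap them. This removes only eigenvalues equal to 1. So we may assume that there is one boundary component. Let $w$ be a word for $\varphi$. By Lemma 2.4 every $\pi_\kappa(w)$ has finite order. By (1.2) this remains true if we enlarge $\Sigma$ and extend $\varphi$ by the identity. So we may assume $g\ge3$.

Replacing $w$ by a power $w^{p^a}$, we may assume that $A_w$ is semisimple modulo $p$. The orders of its eigenvalues do not change. Then $H_1(\Sigma,\mathbb F_p)$ is the orthogonal sum of $\ker(A_w-1)$, of dimension $2k$ say, and an invariant complement. If $k=g$ there is nothing to prove.

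Otherwise, take $\Sigma'\subset\Sigma$ of genus $g-k$. The mapping class group of $\Sigma'$ maps onto $Sp(2g-2k,\mathbb F_p)$. Hence there is a word $w'$ on $\Sigma'$ which has no eigenvalue 1 on $H_1(\Sigma',\mathbb F_p)$, and whose action on $H_1(\Sigma,\mathbb F_p)$ is conjugate to $A_w$. Let $\beta'_\lambda$ refer to $\Sigma'$. By Proposition 2.2 b) and (1.2),
$$\beta_\kappa(w)=\pm\sum_\lambda n_{\kappa\lambda}\,\beta'_\lambda(w').\tag{2.2}$$

The left side is rational for every $\kappa$, and $(n_{\kappa\lambda})$ is invertible over $\mathbb Q$. So every $\beta'_\lambda(w')$ is rational. Since $J_U(\lambda)\equiv\Delta(\lambda)$, Lemma 2.5 applies to $w'$ with $a_\lambda=\Delta(\lambda)$ and $a=1$. This proves the first statement.

If $\varphi_*$ has an eigenvalue $\eta$ with $|\eta|>1$, then $\eta^C-1$ is a non-zero algebraic integer. So $\varphi$ has infinite order at every level $p$ not dividing the norm of $\eta^C-1$. ∎

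### 2.4. Proof of Theorem 1.3 a)

Remove a disk from $\Sigma$, and let $w$ be a word for a lift of $\varphi$. The representation of the closed surface is $\pi_\rho$. Suppose that $\pi_\rho(w)$ has finite order, and that $p$ is large enough for the eigenvalue 1 to have multiplicity 2 modulo $p$.

Choose $w'$ as in §2.3, now with $k=1$. By Lemma 2.4 and (2.2), $\sum_\lambda n_{\rho\lambda}\beta'_\lambda(w')$ is rational.

Each summand of (1.3) is a value of the character of the color $\lambda$, and is a sum of $\Delta(\lambda)$ powers of $\zeta$. Hence $n_{\rho\lambda}\equiv|\mathcal A|\,J_U(\lambda)$. The number of points of $Y/pY$ lying on no root hyperplane is $\prod_i(p-m_i)$, where the $m_i$ are the exponents of $\mathfrak g$ (see [Hai, §7]). Since $0<m_i<p$, the number $|\mathcal A|=\prod_i(p-m_i)/|W|$ is prime to $p$.

So Lemma 2.5 applies, and the proof ends as in §2.3. ∎

### 2.5. Proof of Theorem 1.3 b)

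Put $r=(p-1)/2$ and
$$s(t)=t+t^{-1},\qquad\chi_n(t)=t^n+t^{n-2}+\dots+t^{-n},\qquad P_n(t)=t^n+t^{n-1}+\dots+t^{-n}.$$

We use the following theorem of Gilmer and Masbaum [GM1, GM2]. For $g\ge3$ and $p\geq5$, the composition factors of the reduction modulo $\zeta-1$ of the $SO(3)$-representation of the closed surface are restrictions to $Sp(2g,\mathbb F_p)$ of rational representations of $Sp(2g,\overline{\mathbb F}_p)$. The sum of their formal characters is
$$\Xi(t_1,\dots,t_g)=\sum_{0\le a_1,\dots,a_g<r}n(a)\prod_{i=1}^g\chi_{r-1-a_i}(t_i).$$
Here $n(a)$ is the dimension of the space of a sphere with $g$ points colored by the modules of dimensions $2a_i+1$. (In their terms, a coloring of the lollipop tree with stick colors $2a_i$ and loop colors $a_i+b_i$, where $0\le b_i\le r-1-a_i$, has weight $(r-1-a_i-2b_i)_i$.) Thus $\beta_\rho(w)=\Xi(t)$, where $t_i^{\pm1}$ are the numbers $[\eta]$ for the eigenvalues $\eta$ of $A_w$.

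The Verlinde formula reads
$$n(a)=\frac1{2p}\sum_\xi(2-s(\xi))\prod_iP_{a_i}(\xi),$$
where $\xi$ runs over the primitive $p$-th roots of unity. The recursions $s\chi_n=\chi_{n+1}+\chi_{n-1}$ and $sP_n=P_{n+1}+P_{n-1}$, with $\chi_{-1}=0$ and $P_{-1}=-1$, give the telescoping sum
$$(s(t)-s(\xi))\sum_{a=0}^{r-1}\chi_{r-1-a}(t)P_a(\xi)=P_r(t)-P_r(\xi).$$
Since $P_r(\xi)=0$, we obtain
$$\Xi(t)=\frac1{2p}\sum_\xi(2-s(\xi))\prod_{i=1}^g\frac{P_r(t_i)}{s(t_i)-s(\xi)}.\tag{2.3}$$

Replace $\varphi$ by a power, so that 1 is the only root of unity among its eigenvalues. Let its multiplicity be $2k$, and put $n=g-k$. Then $k\ge1$ and $n\ge1$. Let $C$ be given by Lemma 2.3 for $S=[-2k,2k]^n\cap\mathbb Z^n$. For large $p$ we may number the $t_i$ so that $t_i^C\neq1$ for $i\le n$ and $t_i=1$ for $i>n$. From now on $t=(t_1,\dots,t_n)$.

We have $P_r(1)=p$ and $P_r(t_i)^2=(2-s(t_i^p))/(2-s(t_i))$. The $p$-th power map permutes the eigenvalues of a matrix over $\mathbb F_p$, so $\prod_{i\le n}P_r(t_i)=\pm1$. Put $z=2-s(\xi)$ and $y_i=1/(2-s(t_i))$. Then (2.3) becomes
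$$\frac{2\,\Xi}{p^{k-1}}=\pm\,y_1\cdots y_n\sum_\xi z^{1-k}\prod_{i\le n}\frac1{1-y_iz}.$$

Here $v(y_i)=0$ and $v(z)=2$. Expanding in powers of $z$ gives
$$\frac{2\,\Xi}{p^{k-1}}\equiv\pm R(t),\qquad R(t):=y_1\cdots y_n\sum_{a=0}^{k-1}c_{k-1-a}(p)\,h_a(y_1,\dots,y_n),\tag{2.4}$$
where $h_a$ is the complete symmetric polynomial and $c_a(p)=\sum_\xi z^{-a}$. By Lemma A.1, the numbers $c_0(p),\dots,c_{k-1}(p)$ have valuation 0 for large $p$. The same computation applies to $t^j$ whenever $j$ is prime to the order of $t$.

Suppose that $\varphi$ has finite order at level $p$. Then $\Xi$ is rational by Lemma 2.4, so it does not change when $t$ is replaced by $t^j$. Hence $R(t^j)^2\equiv R(t)^2$. With $D$ as in (2.1), the Laurent polynomial $D(X)^{2k}(R(X)^2-R(t)^2)$ has exponents in $S$.

Reduce to $\overline{\mathbb F}_p$ and apply Lemma 2.3. It shows that $R(t_1u^{e_1},\dots,t_nu^{e_n})$ is constant in $u$, for some $e$ with all $e_i\ne0$. Along this curve every $y_i$ vanishes at $u=\infty$. Since $c_{k-1}(p)\not\equiv0$, the function $R$ has there a zero of order exactly $\sum|e_i|$. So it is not constant, which is a contradiction. ∎

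### 2.6. Proof of Theorem 1.4

If $\varphi$ has no pseudo-Anosov piece, then every lift of a power of $\varphi$ has a power which is a product of twists about disjoint curves. Such a lift has finite order at every level.

Suppose that $\varphi$ has a pseudo-Anosov piece. By Liu's theorem [Liu] (see also Hadari [Had] for surfaces with boundary), it has a lift to a finite cover $\Sigma_1$ whose action on homology has spectral radius greater than 1. If $\partial\Sigma\ne\emptyset$, a power of this lift fixes the boundary pointwise, and Theorem 1.2 applies.

Let $\Sigma$ be closed. We claim that a power of $\varphi$ has a lift to a finite cover $\Sigma_2$ with homological eigenvalue 1.

- If $\varphi$ is pseudo-Anosov, its mapping torus is hyperbolic. By Agol [Ag] it has a finite cover with $b_1\ge2$, and this cover is the mapping torus of such a lift.
- If $\varphi$ is reducible, take a cover in which a reducing curve has a non-separating elevation. A power of a lift fixes the homology class of this elevation.

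Let $\tilde\Sigma$ be a characteristic finite cover of $\Sigma$, of genus at least 3, which covers both $\Sigma_1$ and $\Sigma_2$. The two lifts above lift further to $\tilde\Sigma$. The deck group is finite, so the resulting maps have a common positive power $\psi$. The spaces $H^1(\Sigma_i,\mathbb Q)$ embed equivariantly in $H^1(\tilde\Sigma,\mathbb Q)$. Hence $\psi_*$ has the eigenvalue 1 and has spectral radius greater than 1. Theorem 1.3 b) completes the proof. ∎

## 3. Sums over the root lattice

This section follows the method of [Le1, §4].

### 3.1. A divisibility estimate

**Lemma 3.1.** *Let $f$ and $B$ be integer-valued polynomials on $\mathbb Z^n$, with $\deg f\le\delta$ and $\deg B\le2$. Then*
$$v\Big(\sum_{0\le k_1,\dots,k_n<p}\zeta^{B(k)}f(k)\Big)\ge\frac{n(p-1)-\delta}2 .$$

*Proof.* First let $B=0$. The polynomial $f$ is an integer combination of products $\prod_i\binom{k_i}{\delta_i}$ with $\sum\delta_i\le\delta$. The number $\sum_{k_i}\binom{k_i}{\delta_i}=\binom p{\delta_i+1}$ is an integer, divisible by $p$ if $\delta_i<p-1$. In every case its valuation is at least $(p-1-\delta_i)/2$.

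In general, write $\zeta^B=\sum_j\binom Bj(\zeta-1)^j$. The $j$-th term raises the degree by at most $2j$ and the valuation by $j$. ∎

### 3.2. The unknot

**Lemma 3.2.** *If $p\nmid b$, then $v(F_b)=\nu$ and $F_b/F_1\equiv\pm b^{-N}$.*

*Proof.* Since $p$ is odd, we may read exponents of $\zeta$ in $\mathbb F_p$ and identify $(\rho+Y)/pY$ with $Y/pY$. We have $J_U(\mu)=\Psi(\mu)/\Psi(\rho)$, where
$$\Psi(\mu)=\sum_{\sigma\in W}\operatorname{sn}(\sigma)\zeta^{(\mu|\sigma\rho)}=\prod_{\alpha>0}\big(\zeta^{(\mu|\alpha)/2}-\zeta^{-(\mu|\alpha)/2}\big).$$

Let $G(b)=\sum_{\mu\in Y/pY}\zeta^{b|\mu|^2/2}$, and let $b^*$ be inverse to $b$ modulo $p$. Completing the square gives
$$\sum_\mu\zeta^{b|\mu|^2/2+(\mu|\gamma)}=G(b)\,\zeta^{-b^*|\gamma|^2/2}.$$
Apply this with $\gamma=\sigma\rho+\sigma'\rho$ to the terms of $\Psi(\mu)^2$. We get
$$F_b=\zeta^{-(b+2b^*)|\rho|^2/2}\,G(b)\,\frac{\Psi(-b^*\rho)}{\Psi(\rho)^2}.$$

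The form is non-degenerate modulo $p$, so $G(b)$ is a product of $\ell$ quadratic Gauss sums. Thus $v(G(b))=\ell(p-1)/2$ and $G(b)=\pm G(1)$. The product formula gives $v(\Psi(\rho))=N$ and $\Psi(a\rho)/\Psi(\rho)\equiv a^N$. The lemma follows. ∎

### 3.3. Removing linking numbers

Insert $p$ full twists between strands of two different components. This changes their linking number by $\pm p$, and does not change the invariant with colors in $\mathcal A$. Indeed, in the modular category the double braiding is diagonalizable, and its eigenvalues are powers of $\zeta$. (Moves of this kind were studied by Lackenby [La].)

A symmetric $m\times m$ matrix over $\mathbb F_p$ can be diagonalized by an element of $SL_m(\mathbb F_p)$. Such an element is a product of elementary matrices, and these are realized by handle slides. After the slides, we remove the remaining linking numbers by $p$-fold twists. This proves the following.

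**Lemma 3.3.** *Handle slides and $p$-fold twists among the components of a link $L_0$ make its linking matrix diagonal, and preserve its determinant modulo $p$. The moves can be made in the complement of any further components, and preserve the sums (1.1). A further component which has linking number zero with every component of $L_0$ keeps this property.*

### 3.4. Proof of Proposition 2.1

Let $L$ have $m$ components and linking matrix $B$, with $p\nmid\det B$. We claim that
$$F_L/F_1^m\equiv\pm(\det B)^{-N}.\tag{3.1}$$

By Lemma 3.3 we may assume that $B$ is diagonal, with entries $b_1,\dots,b_m$. Let $L^0$ be $L$ with zero framings, and let $U^m$ be the trivial link. By (1.1),
$$F_L-\prod_jF_{b_j}=\frac1{|W|^m}\sum_\mu\zeta^{\sum_jb_j(|\mu_j|^2-|\rho|^2)/2}\,\big(Q_{L^0}-Q_{U^m}\big)(\mu).$$

Expand $Q_{L^0}-Q_{U^m}$ in powers of $x=q-1$. By Proposition 1.1, the constant term is zero, and the coefficient of $x^n$ is an integer-valued polynomial on $(\rho+Y)^m$ of degree at most $2Nm+3n/2$. The series converges $p$-adically at $x=\zeta-1$. By Lemma 3.1, the contribution of $x^n$ has valuation at least
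$$n+\tfrac12\big(m\ell(p-1)-2Nm-\tfrac32n\big)=m\nu+\tfrac n4.\tag{3.2}$$
Hence $v(F_L-\prod_jF_{b_j})>m\nu$, and (3.1) follows from Lemma 3.2.

Now put $\lambda=\rho$ in (1.4). We have $F_{-1}/F_1\equiv\pm1$, and $\det B=\pm\det(A_w-1)$ for $L=L(w)$. So (3.1) gives the proposition. ∎

### 3.5. Alternating sums

For $sl_2$, estimates of the following type go back to Ohtsuki [O] and Cochran–Melvin [CM].

**Lemma 3.4.** *Let $L=L_0\cup C_1\cup\dots\cup C_s$ have $m$ components, where $s\ge0$ and the $C_i$ are knots. Let $K$ be a further knot with framing 0. Suppose that each of $K,C_1,\dots,C_s$ has linking number zero with all the other components. For $I\subset\{1,\dots,s\}$, let $L_I$ be obtained from $L$ by replacing each $C_i$, $i\notin I$, by a split unknot with the same framing. Then*
$$v\Big(\sum_I(-1)^{s-|I|}F_{L_I,K}(\lambda)\Big)\ge m\nu+\frac s6 .$$

*Proof.* Apply Lemma 3.3 to $L_0$, using the same moves for all $I$. We may then assume that all linking numbers vanish. With all framings changed to zero, Proposition 1.1 gives
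$$\sum_I(-1)^{s-|I|}Q_{L_I\cup K}\big|_{q=1+x}=\Delta(\lambda)^2\prod_j\Delta(\mu_j)^2\sum_nf_n\,x^n,\qquad\deg f_n\le\tfrac32n .$$

If $C_i$ has the trivial color $\rho$, the terms on the left cancel in pairs. So $f_n$ vanishes whenever the color of one of the $C_i$ is $\rho$. Write $f_n$ in the variables $\mu_j-\rho$. Every monomial then involves the color of every $C_i$, and so has degree at least $s$. Therefore $f_n=0$ for $n<2s/3$.

Now restore the framings and sum over the $\mu_j$, with $\lambda$ fixed. The estimate (3.2) applies to each remaining term, and $n/4\ge s/6$. ∎

## 4. Reduction modulo $\zeta-1$

In this section we prove Proposition 2.2. Fix $\kappa$ with $V_\kappa(\Sigma)\neq0$. Let $E\supset\mathbb Q(\zeta)$ be a number field over which $\pi_\kappa$ is defined, and let $\mathcal O$ be the valuation ring of $v$ in $E$. Let $\Gamma$ be the free group of words. Let $\mathfrak a\subset\mathcal O[\Gamma]$ be the two-sided ideal generated by the elements $t_\gamma-1$ with $\gamma$ separating.

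### 4.1. A bound for traces

**Lemma 4.1.** *There is a constant $c$ such that $v(\operatorname{tr}_\kappa(y))\ge s/6-c$ for all $s\ge0$ and all $y\in\mathfrak a^s$.*

*Proof.* It suffices to take $y=w_0(t_{\gamma_1}-1)w_1\cdots(t_{\gamma_s}-1)w_s$, with words $w_i$ and separating curves $\gamma_i$. Consider the link $L(w_0t_{\gamma_1}w_1\cdots t_{\gamma_s}w_s)$, with $m$ components say. Each $\gamma_i$, and also $K$, bounds a subsurface of its own level. So it has linking number zero with all the other components, and its surface framing is the zero framing.

Expand $y$ and apply (1.4) to each term. On the right we get the alternating sum of Lemma 3.4, divided by a number of valuation $m\nu$. So the left side of (1.4), evaluated on $y$, has valuation at least $s/6$ for every $\lambda$. It remains to invert the fixed matrix $(J_U(\lambda)J_H(\lambda,\kappa))$. ∎

### 4.2. Proof of Proposition 2.2 a)

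Let $V$ be the semisimplification of $\pi_\kappa$ over $E$, and let $\Lambda$ be the image of $\mathcal O[\Gamma]$ in $\operatorname{End}V$. The trace form is non-degenerate on the semisimple algebra $E\Lambda$. By Lemma 4.1 with $s=0$, it is bounded on $\Lambda$.

Choose a basis of $E\Lambda$ inside $\Lambda$. Then $\Lambda$ lies in a multiple of the lattice spanned by the dual basis, and so is finitely generated over $\mathcal O$. Hence $\Gamma$ preserves a lattice in $V$, and all eigenvalues of $\pi_\kappa(w)$ are units. ∎

### 4.3. Proof of Proposition 2.2 b)

Let $\overline V$ be the semisimplified reduction of this lattice. The number $\beta_\kappa(w)$ is determined by the eigenvalues of $w$ on $\overline V$.

Let $y\in\mathfrak a$. By Lemma 4.1, $v(\operatorname{tr}_\kappa(y^s))\to\infty$. By the Vandermonde determinant, all eigenvalues of $y$ have positive valuation. So the image of $\mathfrak a$ is a nil ideal in the semisimple algebra by which $\mathcal O[\Gamma]$ acts on $\overline V$, and is therefore zero. Thus separating twists act trivially on $\overline V$.

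The $p$-th power of any twist also acts trivially. By §1.3, a word representing the trivial mapping class acts on $\overline V$ by $\pm1$. So we obtain a homomorphism from the mapping class group to $GL(\overline V)/\{\pm1\}$.

Let $\mathcal M(p)$ be the subgroup of classes acting trivially on $H_1(\Sigma,\mathbb F_p)$. For $g\geq 3$ we have the following facts.

- The group $\mathcal M(p)$ is generated by the Torelli group and the $p$-th powers of twists [BMS].
- The Torelli group is generated by bounding pair maps [J1].
- The quotient of the Torelli group by the subgroup generated by separating twists is abelian [J2].

A bounding pair map acts as a product of two commuting operators of order dividing $p$. Hence the image of $\mathcal M(p)$ is an abelian $p$-group, normal in the image of the mapping class group. Its preimage in $GL(\overline V)$ is $\{\pm1\}\times P$, where $P$ is a finite $p$-group normalized by $\Gamma$.

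A normal $p$-subgroup acts trivially on a semisimple module in characteristic $p$. So $P=1$, and the homomorphism to $GL(\overline V)/\{\pm1\}$ factors through $Sp(2g,\mathbb F_p)$. This proves b). ∎

## Appendix

### A.1. Proof of Lemma 2.3

Let $s=|S|$, and let $b$ be the product of all primes not exceeding $s$. We may enlarge $m$ to a multiple of the order of $t$. Write $m=m_1m_2$, where the primes dividing $m_1$ are at most $s$ and those dividing $m_2$ exceed $s$. Choose $\delta$ congruent to $b$ modulo $m_1$ and to $1$ modulo $m_2$. Then $1+i\delta$ is prime to $m$ for $0\le i<s$. Also $\gcd(\delta,m)$ divides $b$, so $t^b$ is a power of $t^\delta$.

Write $f=\sum_{\chi\in S}f_\chi\chi$, regarding exponents as characters. Then
$$\sum_{\chi\in S}f_\chi\,\chi(t)\,\chi(t^\delta)^i=0\qquad(0\le i<s).$$
Divide $S$ into classes according to the value of $\chi(t^\delta)$. By the Vandermonde determinant, the sum of $f_\chi\chi(t)$ over each class is zero.

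Let $M\subset\mathbb Z^n$ be the subgroup generated by the differences of elements of the same class. Every character in $M$ is trivial on $t^b$. For each $e\in\mathbb Z^n$ orthogonal to $M$, the product $e\cdot\chi$ is constant on classes, and so $f(t_1u^{e_1},\dots,t_nu^{e_n})=0$.

We can choose such an $e$ with $e_i\neq0$ for every $i$ for which the $i$-th basis vector is not in $\mathbb QM$. There are only finitely many possibilities for $M$. So there is a positive integer $b'$, depending only on $S$, with $b'(\mathbb QM\cap\mathbb Z^n)\subset M$. Then $e_i=0$ implies $t_i^{bb'}=1$, and we take $C=bb'$. ∎

### A.2. A trigonometric sum

**Lemma A.1.** *For fixed $a\ge0$, the sum $c_a(p)=\sum_{j=1}^{p-1}(2\sin(\pi j/p))^{-2a}$ is a polynomial in $p$ with rational coefficients and non-zero constant term.*

*Proof.* We have $c_0(p)=p-1$. For $a\ge1$, the residue theorem in a vertical strip of width $\pi$ gives
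$$c_a(p)=-\operatorname{Res}_{\theta=0}\ p\cot(p\theta)\,(2\sin\theta)^{-2a}\,d\theta .$$
This is a polynomial in $p$ with rational coefficients. Its constant term is $-4^{-a}$ times the coefficient of $\theta^{2a}$ in $(\theta/\sin\theta)^{2a}$. That coefficient is positive, since all even Taylor coefficients of $\theta/\sin\theta$ are positive. ∎
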